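# Constant Mean Curvature Tori with Two Embedded Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A properly embedded constant mean curvature surface of finite topology with two ends in Euclidean 3-space is a Delaunay surface. We show that this fails in genus 1 if only the ends are required to be embedded. For every unduloid other than the cylinder, there are infinitely many properly immersed constant mean curvature tori with exactly two ends, both asymptotic to copies of that unduloid. The previously known tori with two Delaunay ends have self-intersecting ends with small necks. Our surfaces consist of two bubbletons joined by a piece of unduloid and by a second, very thin, Delaunay tube. The period problems are solved by an intermediate value argument.

## 1 Introduction

Korevaar, Kusner and Solomon [KKS] proved that each end of a properly embedded surface of finite topology and constant mean curvature (CMC) 1 in $\mathbb R^3$ is asymptotic to an unduloid. They also proved that if there are two ends, the surface is itself an unduloid. It is natural to ask which two-ended surfaces appear when the ends are still unduloidal, but self-intersections are allowed.

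In genus 0 there are the bubbletons ([SW], [KRS]). Kapouleas [K] constructed immersed surfaces with two Delaunay ends of every genus $g\ge2$, but not of genus 1. In [KKRS] CMC immersions of a twice-punctured torus were found, but their Hopf differential has poles of order 6, so their ends are not Delaunay. The closest result to ours is that of Pacard and Rosenberg [PR], who obtained surfaces of every genus $g\geq1$ with two ends asymptotic to nodoids with small necks. Those ends are not embedded. To our knowledge, it has remained open whether a CMC torus can have exactly two unduloidal ends. We show that it can, with any non-cylindrical necksize.

**Theorem 1.1.** *Let $U$ be an unduloid of mean curvature 1 that is not a cylinder. There are infinitely many pairwise non-congruent proper CMC 1 immersions of a twice-punctured torus into $\mathbb R^3$ whose two ends are embedded and converge exponentially to copies of $U$.*

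Our argument does not cover cylindrical ends.

Section 2 collects background, and section 3 studies bubbletons. Section 4 explains informally why the tori should exist, and sections 5 and 6 give the proof. Two points distinguish the construction:

- The building block is degenerate: a bubbleton carries a decaying Jacobi field. We show that, in our symmetry class, this field is unique up to a multiple.
- The handle cancels the resulting obstruction. Its weight is determined by an exponentially small interaction between two bubbletons, which we compute to leading order.

Several of the tools are known. These are simple factor dressing ([TU], [BDLQ]), the production of Jacobi fields from the associated flat connections (compare [PS]), end-to-end gluing ([R], [JP]), the attachment of thin Delaunay pieces ([MP], [MPP]), and the use of geometric parameters to remove a cokernel [K].

## 2 Delaunay surfaces and dressing

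Let $\mathcal C=\mathbb R\times S^1$ have coordinates $(t,\theta)$, and put $\Delta_0=\partial_t^2+\partial_\theta^2$. A conformal immersion $X$ has mean curvature $H=1$ with respect to $N=X_t\times X_\theta/|X_t|^2$ exactly when $\Delta_0X=2X_t\times X_\theta$. The linearization of $2H$ is the Jacobi operator $\mathcal J=\Delta+|A|^2$.

All our surfaces are symmetric in the plane $x_2=0$, and we call a function *even* if it respects this symmetry. Estimates written with $O(\cdot)$ include derivatives. Near a small neck, derivatives are scaled by the distance to its axis.

The Delaunay surface of weight $\tau<1/4$, $\tau\ne0$, is

$$X_\tau=(r\cos\theta,\,r\sin\theta,\,z),\qquad z'=r^2+\tau,\qquad r'^2=r^2-(r^2+\tau)^2, \tag{2.1}$$

where $r(t)>0$ is nonconstant and has a minimum (a neck) at $t=0$, and $z(0)=0$. It is an unduloid for $\tau>0$ and a nodoid for $\tau<0$. Let $T(\tau)$ be the period of $r$, and let $P(\tau)=z(T)$. We have

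$$r^2\mathcal J=\Delta_0+V_\tau,\qquad 0<V_\tau=2r^2+2\tau^2r^{-2}\le 2-4\tau .$$

We use the following standard facts ([MP], [KMP], [PR]).

**(D1)** As $\varepsilon\to0$, $P(\varepsilon)=2+O(|\varepsilon\log|\varepsilon||)$. The part of $X_\varepsilon$ between $t=0$ and the next bulge is a graph over the horizontal variable $x=(x_1,x_2)$, with $N$ pointing upward. Where $|x|$ is comparable to $|\varepsilon|^{3/4}$, this graph is $C_\varepsilon+\varepsilon\log|x|+O(|\varepsilon|^{3/2})$, with a constant $C_\varepsilon=O(|\varepsilon\log|\varepsilon||)$.

**(D2)** Let $0<\tau<1/4$. For $j\ge2$, the equation $\varphi''=(j^2-V_\tau)\varphi$ has solutions $\varphi_j(t)$ and $\varphi_j(-t)$, where $\varphi_j>0$, $\varphi_j'>0$ and $e^{-\kappa_jt}\varphi_j$ is periodic. The exponents $\kappa_j$ increase strictly with $j$, and $\kappa_j^2\ge j^2-2$.

The even Jacobi fields in the Fourier modes 0 and 1 form a 4-dimensional space $\mathcal N$ of functions of at most linear growth. It is spanned by the fields of translation along $e_1$ and $e_3$, of rotation about $e_2$, and of variation of $\tau$. The Wronskian

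$$\Omega(u,v)=\int_{S^1}(uv_t-vu_t)\,d\theta$$

is nondegenerate on $\mathcal N$.

**(D3)** Let $0<\tau<1/4$, and let $V$ be an even function on $\mathcal C$ that converges exponentially, at each end, to a translate of $V_\tau$.

(i) Let $u$ be an even solution of $(\Delta_0+V)u=0$ with at most exponential growth at an end. Either $u$ decays there faster than every exponential, or it is a nonzero leading term plus a term of strictly smaller exponential order. Up to the translation, the leading term lies in $\mathcal N$ or is a multiple of some $\varphi_j(\pm t)\cos j\theta$.

(ii) An even, compactly supported $f$ equals $(\Delta_0+V)u$ for some even $u=O(e^{-4|t|/3})$ if and only if $f$ is orthogonal to all even solutions that are $O(e^{4|t|/3})$. The solution can be taken to depend boundedly on $f$.

The next lemma is uniform in the length of a tube and in its necksize. From now on, $\mu=6/5$, and $\alpha\in(0,1)$ is fixed.

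**Lemma 2.1.** *Let $2\le S\le\infty$, and let $V=V(t)$ satisfy $0\le V\le 21/10$ and $|V'|\le5$. There is a linear operator $f\mapsto u$, preserving evenness, such that $(\Delta_0+V)u=f$ on $[0,S]\times S^1$, $u_t=0$ at $t=S$ if $S<\infty$, and*

$$\|e^{\mu t}u\|_{C^{2,\alpha}}\le C\|e^{\mu t}f\|_{C^{0,\alpha}},$$

*where $C$ is independent of $S$ and $V$.*

**Proof.** In the modes $|j|\le1$, integrate backward from zero Cauchy data at $t=S$. Since $|1+j^2-V|\le2$, the quantity $(\varphi^2+\varphi'^2)^{1/2}$ changes at exponential rate at most 1 for homogeneous solutions $\varphi$. As $\mu>1$, variation of constants gives the weighted bound.

On the remaining modes the operator is coercive. Solve with a Dirichlet condition at $0$ and a Neumann condition at $S$. The $L^2(S^1)$ norm $y(t)$ of the solution satisfies $y''\ge\frac{19}{10}y-\|f(t,\cdot)\|_{L^2}$ where $y>0$. Since $\mu^2<19/10$, it is bounded by a multiple of $\cosh\mu(S-t)/\cosh\mu S\le2e^{-\mu t}$. Local elliptic estimates finish the proof. The case $S=\infty$ follows by taking a limit. $\square$

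We now recall dressing, in the form we need. Put $w=t+i\theta$, and extend the dot and cross products bilinearly to $\mathbb C^3$. For a conformal immersion $X$ and $\zeta\in\mathbb C\setminus\{0\}$, define

$$\nabla^\zeta Y=dY+\omega_\zeta\times Y,\qquad \omega_\zeta=i(1-\zeta)X_w\,dw-i(1-\zeta^{-1})X_{\bar w}\,d\bar w .$$

The curvature is $(2-\zeta-\zeta^{-1})(X_w\times X_{\bar w}-iX_{w\bar w})\,dw\wedge d\bar w$. So these connections are all flat exactly when $H=1$. Complex conjugation takes $\nabla^\zeta$ to $\nabla^{1/\bar\zeta}$.

**Lemma 2.2.** *If $H=1$ and $Y$ is $\nabla^\zeta$-parallel, then $u=Y\cdot N$ is a Jacobi field. If $X$ is a non-cylindrical unduloid and $Y\neq0$, then $u\not\equiv0$.*

**Proof.** Since $N\times X_w=iX_w$,

$$u_w=Y\cdot(N_w+(1-\zeta)X_w),\qquad u_{\bar w}=Y\cdot(N_{\bar w}+(1-\zeta^{-1})X_{\bar w}).$$

Differentiate the first identity, using $X_w\times X_{\bar w}=iX_{w\bar w}$ and the fact that $N_w+X_w$ is a multiple of $X_{\bar w}$. The result is $u_{w\bar w}=Y\cdot N_{w\bar w}=-\frac14|X_t|^2|A|^2u$.

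On $X_\tau$ we have $N_w+X_w=\tau r^{-2}X_{\bar w}$. If $u\equiv0$, the two identities form a linear system for $Y\cdot X_w$ and $Y\cdot X_{\bar w}$ with determinant $1-\tau^2r^{-4}$. This is nonzero at a neck, so $Y=0$. $\square$

**Lemma 2.3** (simple factor dressing). *Let $H=1$ and $\zeta_*>1$. Let $Y\ne0$ be $\nabla^{\zeta_*}$-parallel with $Y\cdot Y=0$, and let $\nu$ be the real unit vector with $\nu\times Y=-iY$. Put*

$$\gamma(\zeta)=\frac{\zeta-\zeta_*}{1-\zeta_*\zeta},\qquad R=\gamma'(1)=\frac{1+\zeta_*}{1-\zeta_*},$$

*and let $g_\zeta\in SO(3,\mathbb C)$ multiply $Y,\nu,\bar Y$ by $\gamma,1,\gamma^{-1}$. Then $X+R\nu$ is a conformal CMC 1 immersion, and its connections are $g_\zeta\nabla^\zeta g_\zeta^{-1}$.*

**Proof.** Write $\nabla^\zeta=D^\zeta+(\beta^+_\zeta+\beta^-_\zeta)\times$. Here $D^\zeta$ preserves the lines of $Y,\nu,\bar Y$, and $\beta^+,\beta^-$ take values in the lines of $Y,\bar Y$ respectively. The gauge transformation multiplies $\beta^\pm$ by $\gamma^{\pm1}$.

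Now $\beta^-$ vanishes at $\zeta_*$, and $\beta^+$ vanishes at $1/\zeta_*$. So the new connection form is holomorphic for $\zeta\in\mathbb C\setminus\{0\}$. It vanishes at $\zeta=1$ and has simple poles at $0$ and $\infty$. It therefore equals

$$i(1-\zeta)\,g_\infty X_w\,dw-i(1-\zeta^{-1})\,g_0X_{\bar w}\,d\bar w .$$

We have $g_\zeta=\exp(i\log\gamma(\zeta)\,\nu\times)$, so the $\zeta$-derivative of this form at $1$ is $-i\,d(X+R\nu)$. Thus $(X+R\nu)_w=g_\infty X_w$, which is a nonzero null vector. Hence $X+R\nu$ is a conformal immersion with the stated connections, and their flatness gives $H=1$. $\square$

## 3 Bubbletons

Let $X=X_\tau$ with $0<\tau<1/4$. For $\zeta>1$ put $c=\frac12(\zeta+\zeta^{-1})$ and $\sigma=\frac12(\zeta-\zeta^{-1})$. Then

$$\omega_\zeta(\partial_t)=-i\sigma X_t+(1-c)X_\theta,\qquad \omega_\zeta(\partial_\theta)=(c-1)X_t-i\sigma X_\theta .$$

By flatness and rotational symmetry, $W=e_3+\omega_\zeta(\partial_\theta)$ is parallel. By (2.1),

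$$W\cdot W=1+2\tau(c-1). \tag{3.1}$$

The infinitesimal rotation $\partial_\theta-e_3\times$ acts on local parallel sections as $-W\times$. Its eigenvalues are $0$ and $\pm i\sqrt{W\cdot W}$.

For $j\ge2$, let $\zeta_j>1$ be the value at which $W\cdot W=j^2$. The eigensections for $\pm ij$ are then single-valued on $\mathcal C$, null, and orthogonal to $W$. Translation by $T$ multiplies them by constants. These constants are reciprocal, since the two sections have a nonzero constant inner product. By Lemma 2.2 and (D2), the constants are $e^{\pm\kappa_jT}$. We name the sections $Y_j^\pm$ accordingly.

Let $\rho$ be reflection in the plane $x_2=0$. The antilinear involution $Y\mapsto\rho\,\overline{Y(t,-\theta)}$ preserves parallel sections and fixes $W$. We normalize $Y_j^\pm$ so that they are fixed too, and so that $Y_j^+\cdot Y_j^-=-j^2/2$.

Fix $n\ge3$ and put $\kappa=\kappa_n$, so that $\kappa>3/2$. For $s\in\mathbb R$, the section

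$$Y_s=e^{-s}Y_n^++W+e^sY_n^-$$

is null. Lemma 2.3, with $\zeta_*=\zeta_n$, turns it into a CMC 1 immersion $B=B_{\tau,s}=X+R\nu$ of $\mathcal C$. This is the *bubbleton* with $n$ lobes. It is symmetric in the plane $x_2=0$. Let $B^\pm$ be the immersions obtained in the same way from $Y_n^\pm$, and let $N_B$ and $N^\pm$ be the normals. Put

$$\Phi=B-B^-,\qquad \xi=\partial_sB\cdot N_B .$$

Thus $\xi$ is an even Jacobi field. The asymptotics in the next lemma are known in greater generality [KRS].

**Lemma 3.1.** *The immersions $B^\pm$ do not depend on $s$. They agree with $X_\tau$ up to a vertical translation, a shift of $t$, and a shift of $\theta$ by $0$ or $\pi$. We have $B-B^\pm=O(e^{-\kappa|t|})$ as $t\to\pm\infty$, and $\xi=O(e^{-\kappa|t|})$. As $t\to-\infty$,*

$$\xi=\varphi(t)\cos n\theta+O(e^{2\kappa t}),\qquad \Phi\cdot N^-=-\varphi(t)\cos n\theta+O(e^{2\kappa t}), \tag{3.2}$$

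*where $e^{-\kappa t}\varphi$ is periodic. These estimates are locally uniform in $(\tau,s)$. A derivative in $\tau$ costs at most a factor $1+|t|$.*

**Proof.** The lines of $Y_n^\pm$ are equivariant under rotations and under the reflection. So $B^\pm$ are rotational, and they satisfy (2.1) with some weights $\tau^\pm$, possibly with $r<0$. The gauge transformations commute with rotations, so they preserve the eigenvalues of $\partial_\theta-e_3\times$. By (3.1), $\tau^\pm=\tau$.

The vector $\nu$ is a smooth function of the line of $Y_s$. As $t\to-\infty$, divide $Y_s$ by the scalar factor in its dominant term $e^sY_n^-$. The result is an equivariant periodic vector, plus $e^{-s}e^{\kappa t}e^{\pm in\theta}$ times another such vector, plus $O(e^{2\kappa t})$. Hence $\Phi=O(e^{\kappa t})$ and $\partial_s\Phi=-\Phi+O(e^{2\kappa t})$. Together with evenness, this gives (3.2). The other end is treated in the same way. $\square$

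Next we find a point at which the handle can be attached.

**Lemma 3.2.** *Fix $\tau$, and let $n$ be sufficiently large. Let $h\in\mathbb R$. After possibly changing the signs of both $Y_n^\pm$, there are $s$ and a point $p=(t_0,0)$ such that:*

- *$B(p)$ has height $h$, and $N_B(p)=e_3$;*
- *the meridian $t\mapsto B(t,0)$ has nonzero curvature at $p$;*
- *$\xi(p)\ne0$.*

**Proof.** Consider a null parallel section fixed by the involution. Along $\theta=0$ it is a real multiple of $y+ie_2$, where $y=(\cos\psi,0,-\sin\psi)$. Then $\nu=(\sin\psi,0,\cos\psi)$. Differentiating $\nu\cdot Y=0$ gives

$$\psi'=\Lambda(t,\psi):=(c-1)r+\sigma X_t\cdot y,\qquad \nu_\theta=\big((c-1)X_t\cdot y+\sigma r\big)e_2 .$$

Since $R=-\sigma/(c-1)$, the dressed surface satisfies, along $\theta=0$,

$$B_t=X_t+R\Lambda y,\qquad B_\theta=-(r+\Lambda)e_2 .$$

Its height is $x_3=z+R\cos\psi$, so $x_3'=z'-R\Lambda\sin\psi$.

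As $n\to\infty$, we have $c\to\infty$ and $R\to-1$. Also $\Lambda/c\to r+r'\cos\psi-z'\sin\psi$ smoothly, and at $\psi=0$ this limit is $r+r'>0$. So for large $n$ the equation $z'-R\Lambda\sin\psi=0$ has a smooth periodic solution $\psi=\psi_*(t)$, which tends to $0$ as $n\to\infty$. Since $z'>0$, we have $\sin\psi_*\ne0$.

Choose $t_0$ with $z(t_0)+R\cos\psi_*(t_0)=h$, and take the parallel section with $\psi(t_0)=\psi_*(t_0)$. At $p=(t_0,0)$ we have

$$x_3'=0,\qquad x_3''=c^2\big((r+r')^2+o(1)\big)>0 .$$

The vectors $B_t$ and $B_\theta$ there are negative multiples of $e_1$ and $e_2$, so the normal is $e_3$.

This section is a real null combination of $Y_n^+,W,Y_n^-$. It is not a multiple of $Y_n^\pm$, because the height on an unduloid has no critical point. So, after the allowed change of signs, it is a multiple of some $Y_s$. Finally, the line of $Y_s(p)$ moves with nonzero speed as $s$ varies. Hence $\xi(p)=-R\sin\psi\,\partial_s\psi\ne0$. $\square$

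Besides $\xi$, the bubbleton has the even Jacobi fields

$$J_1=e_1\cdot N_B,\quad J_2=e_3\cdot N_B,\quad J_3=(e_2\times B)\cdot N_B,\quad J_4=\partial_\tau B\cdot N_B .$$

They grow at most linearly, and their leading terms at $+\infty$ form a basis of $\mathcal N$.

**Lemma 3.3.** *For the bubbleton of Lemma 3.2, every even Jacobi field that is $O(e^{4|t|/3})$ is a linear combination of $J_1,\dots,J_4$ and $\xi$. Moreover, the function $\varphi$ in (3.2) is a nonzero multiple of a translate of $\varphi_n$.*

**Proof.** First, a nonzero Jacobi field $u$ cannot decay faster than every exponential at an end, say at $+\infty$. For half-integers $\beta>0$, the Fourier transform gives

$$\|e^{\beta t}\Delta_0v\|_{L^2}\ge\tfrac\beta2\|e^{\beta t}v\|_{L^2}.$$

Apply this to $u$ times a cutoff that vanishes for $t\le0$ and equals 1 for $t\ge1$. For large $\beta$ the bounded potential can be absorbed, and we get $\|e^{\beta t}u\|_{L^2(t\ge1)}\le Ce^\beta$. Letting $\beta\to\infty$ shows that $u=0$ for $t>1$. By analyticity, $u\equiv0$.

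Now let $u\neq0$ be an even Jacobi field that is $O(e^{4|t|/3})$ and decays exponentially at $+\infty$. By (D3), its leading term there is a decaying solution in some mode $j\ge2$. We claim that $j=n$.

Suppose not. Then $g_{\zeta_j}$ is defined, and by Lemmas 2.2 and 2.3,

$$v=(g_{\zeta_j}Y_j^+)\cdot N_B$$

is a Jacobi field on $B$. It is $O(e^{\kappa_jt})$ on all of $\mathcal C$. As $t\to+\infty$, the matrix $g_{\zeta_j}$ approaches the gauge transformation of $B^+$, which is equivariant and periodic. By the second part of Lemma 2.2, applied to $B^+$, the leading term of $v$ is a nonzero growing solution in mode $j$.

The Wronskian $\Omega(u,v)$ is independent of $t$, and it has a nonzero limit at $+\infty$. But it tends to $0$ at $-\infty$, since $\kappa_j\ge\sqrt2>4/3$. This contradiction proves the claim.

Since $\xi(p)\ne0$, the claim applies to $\xi$. Given any field as in the lemma, subtract a combination of the $J_i$ to make it decay exponentially at $+\infty$. Then subtract a multiple of $\xi$ to remove the leading term in mode $n$. What remains is zero, by the claim. The same argument at $-\infty$, using $Y_j^-$, proves the statement about $\varphi$. $\square$

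## 4 Why the tori should exist

This section is motivation only, and nothing in it is used in the proof.

A bubbleton looks like an unduloid with a cluster of $n$ lobes. The parameter $s$ slides the cluster along the unduloid, and $\xi$ is the velocity of this motion. Cut the bubbleton at a neck $t=-L$ far below the cluster, and reflect it in the plane of that neck. We obtain an almost CMC cylinder with two clusters.

One does not expect to be able to correct this cylinder. Indeed, repeating the dressing at the same value $\zeta_n$ gives no new closed surface (see [CLO]). Analytically, each cluster feels the tail of the other. This produces an error of size $e^{-2\kappa L}$ in the direction of $\xi$, which the Jacobi operator cannot remove.

Now join the lowest point of one upper lobe to its mirror image by a vertical Delaunay tube of small weight $\varepsilon$. This adds a handle. It also exerts a force on the cluster, and changes the error in the direction of $\xi$ by about $-2\pi\varepsilon\xi(p)$. So the right value of $\varepsilon$ should cancel the interaction.

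The thin tube is nearly a chain of unit spheres, so its length is nearly an even integer. To make it fit, we slide the cluster by changing $s$. We therefore expect two equations, one for forces and one for heights, in the two unknowns $\varepsilon$ and $s$.

## 5 Period problem for the two-ended torus

Let $\tau_0\in(0,1/4)$ be the weight of $U$, and fix $n$ as in Lemma 3.2. Let $t=t_-(\tau)$ be a neck of $B^-$, depending smoothly on $\tau$, and let $h(\tau)$ be its height. Apply Lemma 3.2 with $h=h(\tau_0)$ to obtain $B_0=B_{\tau_0,s_0}$ and a point $p_0$.

For $(\tau,s)$ near $(\tau_0,s_0)$, the implicit function theorem gives a point $p$ near $p_0$, on $\theta=0$, with $N_B(p)=e_3$. The height $Z(\tau,s)$ of $B(p)$ satisfies

$$Z(\tau_0,s_0)=h(\tau_0),\qquad \partial_sZ=\xi(p)\ne0 . \tag{5.1}$$

By Dirichlet's approximation theorem, there is a sequence of integers $m\to\infty$, with integers $\ell=\ell(m)$, such that $mP(\tau_0)-2\ell\to0$. Put $L=mT(\tau)-t_-(\tau)$, so that $t=-L$ is a neck of $B^-$. Define

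$$\varepsilon_m=-\frac{(\varphi\varphi')(-L)}{\xi(p)}\bigg|_{(\tau_0,s_0)},\qquad \delta=|\varepsilon_m|^{11/20},\qquad \eta=|mP(\tau_0)-2\ell|^{1/2}+\frac1m .$$

By Lemma 3.3 and (D2), $\varepsilon_m\ne0$. Our parameters $(a_1,\dots,a_6,\varepsilon,s)$ range over the box

$$|a_i|\le\delta,\qquad \tfrac12\le\varepsilon/\varepsilon_m\le2,\qquad |s-s_0|\le\eta . \tag{5.2}$$

We set $\tau=\tau_0-a_4$ and $B=B_{\tau,s}$. From now on, constants are independent of $m$ and of the point of the box, and $o(\cdot)$ refers to $m\to\infty$.

The product $m\delta$ is exponentially small in $m$. So throughout the box, $|\varepsilon|$ is comparable to $e^{-2\kappa L}$, and

$$(\varphi\varphi')(-L)=-\xi(p)\,\varepsilon_m\,(1+o(1)). \tag{5.3}$$

We build an approximate solution $M$, which will become half of the torus, in two steps.

**Step 1.** Fix even cutoffs $\chi_+,\chi_-,\chi_p$ with disjoint supports, equal to 1 near $+\infty$, $-\infty$ and $p_0$ respectively. Let $A_a$ be the rotation about $e_2$ by the angle $a_3$, followed by the translation by $a_1e_1+a_2e_3$. Let $\Phi^\sharp(t,\theta)$ be $\Phi(-2L-t,\theta)$ with the sign of its third component reversed. On $t\ge-L$, take the immersion

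$$B+\chi_+\,(A_aB_{\tau_0,s}-B)+\chi_-\Phi^\sharp+\chi_p\,(a_5e_1+a_6e_3).$$

Its upper end is exactly CMC and is asymptotic to a copy of $U$. Near $t=-L$ it equals $B^-+\Phi+\Phi^\sharp$. So it extends smoothly by reflection in the horizontal plane of height

$$h_1=h(\tau)-mP(\tau).$$

**Step 2.** Near $p$, this surface is a CMC graph $x_3=f_0(x)$. We center the horizontal coordinate $x$ at the image of $p$, so that $\nabla f_0(0)=0$. Let $\chi$ be a fixed radial cutoff, equal to 1 near $x=0$ and supported well inside the region where $\chi_p=1$. Put $\varrho=|\varepsilon|^{3/4}$.

For $|x|\ge2\varrho$, replace $f_0$ by $f_0+\varepsilon\chi\log|x|$. Place a translate of $X_\varepsilon$ on the axis $x=0$, at the height for which the graph in (D1) is $f_0(0)+\varepsilon\log|x|+O(\varrho^2)$. Interpolate between the two graphs on $\varrho\le|x|\le2\varrho$.

Inside $|x|=\varrho$, follow $X_\varepsilon$ through its neck $t=0$ and on to its neck $t=-\ell T(\varepsilon)$. This last neck lies in a horizontal plane of height

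$$h_2=Z(\tau,s)+a_6-\ell P(\varepsilon)+O(|\varepsilon\log|\varepsilon||).$$

The resulting surface $M$ is a sphere with one puncture and two boundary circles. For a function $u$ on $M$, let $M_u$ be its normal graph. If $u_t=0$ on both boundary circles, then $M_u$ extends by reflection in each of the two planes.

The period problem is to arrange that $H(M_u)=1$ and that

$$\Pi:=h_2-h_1$$

vanishes. By (D1),

$$\Pi=Z(\tau_0,s)-h(\tau_0)+(mP(\tau_0)-2\ell)+O(m\delta).$$

So by (5.1) and the choice of $\eta$, for large $m$,

$$\Pi\ \text{has opposite signs on the faces } s=s_0\pm\eta \text{ of the box.} \tag{5.4}$$

## 6 Error estimates

It remains to do three things:

- invert the Jacobi operator of $M$, uniformly in $m$, modulo seven fixed functions;
- solve $H=1$ modulo these functions, and control six of the seven coefficients by $a_1,\dots,a_6$;
- control the last coefficient by $\varepsilon$, with an error $o(\varepsilon_m)$.

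The seven functions are defined on $B_0$, using its Jacobi operator and its Jacobi fields:

$$\Gamma_i=\mathcal J(\chi_+J_i)\quad(1\le i\le4),\qquad \Gamma_5=\mathcal J(\chi_pJ_1),\qquad \Gamma_6=\mathcal J(\chi_pJ_2).$$

We also choose a smooth even $\Gamma_0$ with $\int\xi\,\Gamma_0\,dA=1$, compactly supported away from the support of $\chi_p$. All seven have compact support in $\mathcal C\setminus\{p_0\}$, so they are also functions on $M$. Note that $M$ converges smoothly to $B_0$ on compact subsets of $\mathcal C\setminus\{p_0\}$.

The surface $M$ consists of a compact core and three tubes:

- the upper tube $t\ge t_1$;
- the lower tube $-L\le t\le-t_1$;
- the thin tube, which lies inside the circle $|x|=\rho_1$.

On the thin tube we use the coordinates $(t,\theta)$ of $X_\varepsilon$, extended to its graphical part by $r(t)=|x|$.

On each tube, let $r$ and $V$ be those of the corresponding Delaunay surface. The operator $r^2\mathcal J_M$ differs from $\Delta_0+V$ by an operator with small coefficients. On the first two tubes they are $O(e^{-\kappa t_1})$. On the thin tube they are $O(\rho_1^2)+o(1)$, because there both graphs have slope $O(|x|+|\varepsilon|/|x|)$.

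Fix $t_1$ large and $\rho_1$ small. By a Neumann series, Lemma 2.1 then holds for $r^2\mathcal J_M$ on each tube. We may also assume that the $\Gamma_i$ are supported in the core.

Let $d$ be zero on the core, and on each tube let it be the distance in $t$ from the core. Let $\lambda>0$ be a smooth function that equals $r$ on the thin tube and 1 outside a fixed disc about $p_0$. Using Hölder norms on unit balls of the metric $\lambda^{-2}g_M$, define

$$\|u\|=\sup e^{\mu d}\|u\|_{C^{2,\alpha}},\qquad \|f\|'=\sup e^{\mu d}\|\lambda^2f\|_{C^{0,\alpha}} .$$

All functions are even, and $u$ always satisfies $u_t=0$ on $\partial M$.

Since $|r'|\le r$, we have $e^{-\mu d}\le C\lambda^\mu\le C\lambda$. On the graphical part $\varrho\le|x|\le\rho_1$, the weight $e^{-\mu d}$ is comparable to $|x|^\mu$.

After dilation by $1/\lambda$, the unit balls above have uniformly bounded geometry, and $u/\lambda=O(\|u\|)$ on them. So for small $\|u\|$ the graph $M_u$ is immersed, and

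$$2H(M_u)-2=E+\mathcal J_Mu+Q(u),\qquad E=2H(M)-2,$$

where $Q(0)=0$ and

$$\|Q(u)-Q(v)\|'\le C(\|u\|+\|v\|)\,\|u-v\|. \tag{6.1}$$

**Lemma 6.1.** *For large $m$ there is a linear operator $\mathcal G:f\mapsto(u,b_0,\dots,b_6)$ such that*

$$\mathcal J_Mu+f=\sum_{i=0}^6b_i\Gamma_i,\qquad \|u\|+\sum|b_i|\le C\|f\|' .$$

*If $f=\Gamma_k$, then $u=0$, $b_k=1$, and the other $b_i$ vanish.*

**Proof.** We first solve the equation on $B_0$, for $f$ supported in a fixed compact subset of $\mathcal C\setminus\{p_0\}$. By Green's formula, $\int\xi\,\Gamma_i\,dA=0$ for $i\ge1$. The matrix $(\int J_k\Gamma_i\,dA)_{1\le i,k\le4}$ is the matrix of $\Omega$ on $\mathcal N$, so it is invertible. Hence there are unique $b_0,\dots,b_4$ making $f-\sum_{i\le4}b_i\Gamma_i$ orthogonal to $\xi,J_1,\dots,J_4$.

By Lemma 3.3 and (D3), there is then a solution $u=O(e^{-4|t|/3})$. It is unique if we require $\int u\,\Gamma_0\,dA=0$.

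By Lemma 3.2, the 1-jets of $J_1$ and $J_2$ at $p_0$ form a basis of the 1-jets of even functions there. So adding a unique combination $b_5\chi_pJ_1+b_6\chi_pJ_2$ makes $u=O(|x|^2)$ near $p_0$. This procedure is linear and bounded, and for $f=\Gamma_k$ it gives the stated answer.

Now let $f$ be given on $M$. Solve $\mathcal J_Mu+f=0$ on each tube by Lemma 2.1, and multiply the solutions by cutoffs that vanish near $d=0$ and equal 1 for $d\ge1$. The remaining error is supported in $d\le1$ and has norm at most $C\|f\|'$.

Solve for this error on $B_0$ as above, and cut off the solution in the region $D\le d\le D+1$. That solution is $O(e^{-4d/3})$ on all three tubes. Since $M\to B_0$ on $d\le D+1$, the final error $\mathcal Rf$ satisfies

$$\|\mathcal Rf\|'\le\big(Ce^{-(4/3-\mu)D}+o(1)\big)\|f\|' .$$

Taking first $D$ and then $m$ large gives $\|\mathcal R\|\le1/2$, and a Neumann series produces $\mathcal G$. The last assertion holds because $\mathcal R\Gamma_k=0$. $\square$

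**Lemma 6.2.** *For large $m$ and each point of the box, there is a function $u$ with $\|u\|=O(\delta)$ such that*

$$2H(M_u)-2=\sum_{i=0}^6b_i\Gamma_i,\qquad b_i=a_i+o(\delta)\quad(1\le i\le6).$$

*The $b_i$ depend continuously on the parameters.*

**Proof.** We estimate $E$ in the four regions where it can be nonzero.

(a) On the supports of $d\chi_+$ and $d\chi_p$, with the Jacobi fields of $B$,

$$E=\mathcal J_B\Big(\chi_+\sum_{i\le4}a_iJ_i+\chi_p(a_5J_1+a_6J_2)\Big)+O(\delta^2). \tag{6.2}$$

This equals $\sum a_i\Gamma_i+o(\delta)$.

(b) On the support of $\chi_-$ we have $\Phi=O(e^{\kappa t})$ and $\Phi^\sharp=O(e^{-\kappa(2L+t)})$. The three immersions $B^-$, $B^-+\Phi$ and $B^-+\Phi^\sharp$ all have $H=1$. So where $\chi_-=1$, the error is bounded by the product of the sizes of $\Phi$ and $\Phi^\sharp$. Where $\chi_-$ is not constant, $\Phi^\sharp=O(e^{-2\kappa L})$. Thus

$$E=O(e^{-2\kappa L}). \tag{6.3}$$

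The norm of this part is $O(e^{(\mu-2\kappa)L})$, which is $O(|\varepsilon|^{3/5})$ since $\kappa>3/2$.

(c) On the graph over $|x|\ge2\varrho$, expand the mean curvature operator for graphs, using $\nabla f_0=O(|x|)$. This gives

$$E=\varepsilon\,\mathcal J_B(\chi J_2\log|x|)+O(\varepsilon^2|x|^{-2}+|\varepsilon|^3|x|^{-4}). \tag{6.4}$$

The function $\mathcal J_B(\chi J_2\log|x|)$ is bounded. Indeed, $\mathcal J_BJ_2=0$, $\nabla J_2=O(|x|)$, and the metric is Euclidean up to $O(|x|^2)$. So the norm of this part is $O(|\varepsilon|+|\varepsilon|^3\varrho^{-2-\mu})=O(|\varepsilon|^{3/5})$.

(d) On $\varrho\le|x|\le2\varrho$, the graph is $f_0(0)+\varepsilon\log|x|+O(\varrho^2)$. So $E=O(1)$, and the norm of this part is $O(\varrho^{2-\mu})=O(|\varepsilon|^{3/5})$.

Since $|\varepsilon|^{3/5}=o(\delta)$, we have shown that $\|E-\sum a_i\Gamma_i\|'=o(\delta)$. By (6.1) and Lemma 6.1, the equation

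$$(u,b)=\mathcal G(E+Q(u))$$

is solved by a contraction on the ball $\|u\|\le\delta$. The last assertion of Lemma 6.1 gives $b_i=a_i+o(\delta)$.

For fixed $m$, the complements of the upper tube are compact and can be identified continuously as the parameters vary. On the upper tube, the operators depend only on $s$, and they do so continuously in norm. So the contraction and its fixed point depend continuously on the parameters. $\square$

To detect $b_0$, we test against the field $\xi$ of $B=B_{\tau,s}$. Define

$$F=\sum_{i=0}^6b_i\int\xi\,\Gamma_i\,dA_B .$$

The coefficient of $b_0$ in this sum tends to 1.

**Lemma 6.3.** $F=-2\pi\,\xi(p)\,(\varepsilon-\varepsilon_m)+o(\varepsilon_m)$.

**Proof.** Let $\chi_0$ be a cutoff that vanishes inside the circle $|x|=2\varrho$ and for $t\le-L+1$, and equals 1 on the part of $M$ outside the circle $|x|=4\varrho$ with $t\ge-L+2$. By Lemma 6.2,

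$$F=\int\chi_0\,\xi\,\big(E+\mathcal J_Mu+Q(u)\big)\,dA_B .$$

By (6.1), the term containing $Q$ is $O(\delta^2)=O(|\varepsilon|^{11/10})$.

*The linear term.* On the support of $\chi_0$, the coefficients of $\lambda^2(\mathcal J_M-\mathcal J_B)$, in the metric $\lambda^{-2}g_M$, are $O(|\varepsilon|^{1/2}(1+|t|))$. More precisely, they are:

- $O(\delta(1+|t|))$ on the core and the upper tube;
- $O(e^{-\kappa L})$ on the lower tube;
- $O(|\varepsilon|+\varepsilon^2|x|^{-2})$ near $p$.

So replacing $\mathcal J_M$ by $\mathcal J_B$ changes the integral by $O(\delta|\varepsilon|^{1/2})=O(|\varepsilon|^{21/20})$. Since $\mathcal J_B\xi=0$, integration by parts leaves only terms in which $\chi_0$ is differentiated:

$$\int\chi_0\,\xi\,\mathcal J_Bu\,dA_B=O(\delta\varrho^\mu+\delta e^{-\kappa L})=O(|\varepsilon|^{21/20}).$$

*The term containing $E$.* We use the regions of the previous proof. Region (d) is removed by $\chi_0$. Region (a) contributes $O(\delta^2)$, by (6.2), Green's formula and the decay of $\xi$.

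In region (c), the remainder in (6.4) integrates to $O(|\varepsilon|^{3/2})$. The main term is bounded by $C|\varepsilon|$, so it may be integrated over the whole punctured disc, at a cost of $O(|\varepsilon|\varrho^2)$. Green's formula and $J_2(p)=1$ give the contribution

$$-2\pi\varepsilon\,\xi(p)+o(\varepsilon).$$

In region (b), the part $t\le-L/2$ contributes $O(e^{-5\kappa L/2})$, by (6.3) and the decay of $\xi$. For $t\ge-L/2$, linearize about the CMC surface $B$:

$$E=\mathcal J_Bq+O(e^{-3\kappa L}),\qquad q=\chi_-\Phi^\sharp\cdot N_B .$$

Green's formula gives the contribution $-\Omega(\xi,q)|_{t=-L/2}+O(e^{-3\kappa L})$.

By (3.2), at $t=-L/2$ the functions $\xi$ and $q$ agree with $\varphi(t)\cos n\theta$ and $-\varphi(-2L-t)\cos n\theta$, up to errors that are relatively $o(1)$. These two model functions are Jacobi fields of $B^-$, because $t=-L$ is a neck. So their Wronskian may be evaluated at $t=-L$. The contribution of region (b) is therefore

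$$-2\pi(\varphi\varphi')(-L)+o(\varepsilon).$$

Adding the contributions and using (5.3) proves the lemma. $\square$

**Proof of Theorem 1.1.** Take $m$ large, and consider the continuous map

$$(a_1,\dots,a_6,\varepsilon,s)\longmapsto(b_1,\dots,b_6,F,\Pi)$$

on the box (5.2). Each component has opposite signs on the corresponding pair of opposite faces:

- $b_i$ on the faces $a_i=\pm\delta$, by Lemma 6.2;
- $F$ on the faces $\varepsilon=\varepsilon_m/2$ and $\varepsilon=2\varepsilon_m$, by Lemma 6.3;
- $\Pi$ on the faces $s=s_0\pm\eta$, by (5.4).

By the Poincaré–Miranda form of the intermediate value theorem, the map has a zero. At this zero, $b_1=\dots=b_6=F=0$, so $b_0=0$ as well. Thus $H(M_u)=1$. Since $\Pi=0$, the two boundary circles of $M_u$ lie in the same horizontal plane.

Reflect $M_u$ in this plane. The function $u$ extends evenly across the boundary as a $C^{2,\alpha}$ function, so the doubled surface is a CMC 1 immersion, and it is smooth by elliptic regularity. Its domain is the double of a once-punctured annulus along its two boundary circles. This is a twice-punctured torus.

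The upper end is a normal graph of size $O(e^{-\mu t})$ over the end of $A_aB_{\tau_0,s}$. By Lemma 3.1 it converges exponentially to a copy of $U$. Since $U$ has an embedded tubular neighborhood of uniform width, this end is proper and is embedded outside a compact set. The other end is its mirror image.

Finally, each of these surfaces has bounded curvature. On the necks of the thin tube, $|A|$ is comparable to $1/|\varepsilon_m|$, which tends to infinity with $m$. So infinitely many of the surfaces are pairwise non-congruent. $\square$
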